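\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\subjclass{Primary 11G20, 14H30; Secondary 14G17, 14H40}
\keywords{Curve, Artin--Schreier cover, cyclic cover, Cartier operator,
$a$-number}

\begin{document}

\begin{abstract}
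Let $X$ be any curve in characteristic $p>0$, and fix branch points on
$X$ and local ramification types for a cyclic $p$-group. We give a
local lower bound for the $a$-number of a cover with these data, and a
necessary and sufficient condition for it to be attained. In odd degree
$p$ the bound is that of Booher and Cais, and the condition holds on
every curve once the ramification is large. On ordinary curves it holds
in every degree. We also compute the generic $a$-number of
$y^q-y=f(x)$ for every power $q$ of $p$, and we attain it with
$f\in\F_p[x]$. These results extend those of Cais and Ulmer on covers
of degree $p$ of ordinary curves.
\end{abstract}

\title[Minimal $a$-numbers]{Minimal $a$-numbers of wild covers of
arbitrary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
This paper is about the smallest $a$-number that a wildly ramified
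cover of a given curve can have.

\subsection{Background}
Throughout, $k$ is an algebraically closed field of characteristic
$p>0$, and curves are smooth, connected and projective over $k$. The
Cartier operator $\CC$ of a curve $Z$ is a $p^{-1}$-linear operator on
differentials whose kernel consists of the exact differentials. For an
effective divisor $D$, put
\[a_Z(D)=\dim_k\{\omega\in H^0(Z,\Omega^1_Z(-D))\mid\CC(\omega)=0\}.\]
The \emph{$a$-number} of $Z$ is $a_Z=a_Z(0)$, and $Z$ is
\emph{ordinary} if $a_Z=0$. We write $g_Z$ for the genus.

Let $p$ be odd and let $Y\to X$ be a $\Z/p\Z$-cover with ramification
invariants $d_1,\dots,d_B$. Booher and Cais \cite{BC20} proved a lower
bound for $a_Y$ which, after the simplifications of \cite{AM22,CU26},
reads $a_Y\ge\sum_bL(d_b)$ with
\[L(d)=\sum_{\ell=1}^{(p-1)/2}\left(
 \left\lfloor\frac{(p-\ell)d}{p}\right\rfloor
 -\left\lfloor\frac{(p^2+1-2\ell p)d}{2p^2}\right\rfloor\right).\]
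The bound was shown to be attained over ordinary curves for $p=3,5$ in
\cite{AM22}, and in infinite families for every $p$ by Shi \cite{Shi}.
Cais and Ulmer \cite{CU26} then proved that $y^p-y=f(x)$ has $a$-number
$L(d)$ for generic $f$ of any degree $d$ prime to $p$. By formal
patching \cite[Thm.~1.2]{AM22}, the bound is therefore attained over
every ordinary curve.

Three questions remain. First, as noted at the end of \cite{CU26}, the
proof there does not produce a polynomial over $\F_p$. Second, the
computations in \cite[Rem.~1.5(4)]{AM22} suggest that the bound need not
be attained over a given non-ordinary curve, and one would like to know
when it is. Third, one can consider covers of degree $p^n$. Earlier work
in that direction treats special equations, as in \cite{Sha}, or special
cyclic covers of $\PP^1$, as in \cite{DG,BCKU}. For instance,
\cite{BCKU} concerns towers with one branch point and upper breaks
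$d,dp,dp^2,\dots$.

\subsection{Results}
Let $q>1$ be a power of $p$ and let $r=\lfloor q/2\rfloor$. For
$0\le j<q$, put $j^*=q-1-j$, and let $\bar j\in\{0,\dots,p-1\}$ be the
residue of $j$ modulo $p$. For $d>0$ prime to $p$, define
\begin{equation}\label{eq:C}
C_j=\left\{m\in\Z\ \middle|\ 0<m<\frac{jd}{q},\
 m\equiv\lambda d\ (\mathrm{mod}\ p)
 \text{ for some }1\le\lambda\le\bar j\right\}
\end{equation}
and
\[L_q(d)=\sum_{j=0}^{q-1}\max\bigl(0,\,|C_j|-|C_{j^*}|\bigr).\]
For odd $p$ we have $L_p(d)=L(d)$, by Lemma~\ref{lem:L}.

\begin{thm}\label{thm:line}
Let $d>0$ be prime to $p$.
\begin{enumerate}
\item For every $f\in k[x]$ of degree $d$, the curve $y^q-y=f(x)$ has
$a$-number at least $L_q(d)$.
\item There is a Zariski open set $U$ of polynomials of degree $d$,
containing an element of $\F_p[x]$, such that the $a$-number equals
$L_q(d)$ for all $f\in U$ and all powers $q$ of $p$.
\item If $q=p$ is odd, the $a$-number equals $L(d)$ for some polynomial
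of the form
\[f=x^d+\sum_{m\in C_r}\varepsilon_mx^{d-2m},\qquad
 \varepsilon_m\in\{0,1\}.\]
\end{enumerate}
\end{thm}

We now turn to an arbitrary base curve $X$. Let
$G=\langle\sigma\rangle$ be cyclic of order $q$, let $Y\to X$ be a
$G$-cover, and let $K$ be the completion of $k(X)$ at a point $P$. The
\emph{type} of the cover at $P$ is the $G$-Galois algebra
$E=k(Y)\otimes_{k(X)}K$, taken up to continuous $G$-equivariant
$k$-isomorphisms. These need not be the identity on $K$. Let $\OO_E$ be
the ring of integers of $E$. We let $C_j(E)$ be the set of $m>0$ such
that, for some $g\in\OO_E$, the differential $(\sigma-1)^{j^*}\dd g$
comes from a differential of $K$ with a pole of order exactly $m+1$.
These sets are finite and increase with $j$. Put
\[L(E)=\sum_{j=0}^{r-1}\bigl(|C_{j^*}(E)|-|C_j(E)|\bigr).\]
When $q=p$, a ramified type is determined by its ramification invariant
$d$, the sets $C_j(E)$ are given by \eqref{eq:C}, and $L(E)=L_p(d)$. See
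Proposition~\ref{prop:cyclic}.

Fix distinct points $P_1,\dots,P_B$ of $X$ and types $E_1,\dots,E_B$, at
least one of them totally ramified. There are $G$-covers of $X$ with
type $E_b$ at $P_b$ which are \'etale elsewhere
(Lemma~\ref{lem:exist}). Let $a_{\min}$ be the least $a$-number of such
a cover. Put $L=\sum_bL(E_b)$ and
\[\delta_j=\max_{n_1,\dots,n_B\ge0}\left(
 a_X\Bigl(\sum_bn_bP_b\Bigr)
 -\sum_b\bigl|\{m\in C_j(E_b)\mid m>n_b\}\bigr|\right).\]
The $\delta_j$ are non-negative and non-increasing in $j$.

\begin{thm}\label{thm:main}
For every curve $X$ and all points and types as above,
\[L+\delta_r\ \le\ a_{\min}\ \le\
 L+\sum_{j=r}^{q-1}\delta_j+\sum_{j=q-r}^{q-1}\delta_j.\]
In particular, $a_{\min}=L$ if and only if
\begin{equation}\label{eq:criterion}
a_X\Bigl(\sum_bn_bP_b\Bigr)\le
 \sum_b\bigl|\{m\in C_r(E_b)\mid m>n_b\}\bigr|
 \quad\text{for all }n_1,\dots,n_B\ge0.
\end{equation}
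Moreover, $a_{\min}=L+\delta_r$ whenever $\delta_{q-r}=0$.
\end{thm}

\begin{cor}\label{cor:main}\mbox{}
\begin{enumerate}
\item If $X$ is ordinary, then $a_{\min}=L$ for every $q$ and all types.
\item Suppose that $q=p$ is odd and that $E_b$ has invariant $d_b$. If
$\sum_b\max(0,d_b-3p)\ge9g_X$, then $a_{\min}=\sum_bL(d_b)$.
\item If $p>2g_X-2$ and the $P_b$ are general points of $X$, then
$a_{\min}=L$ if and only if $a_X\le\sum_b|C_r(E_b)|$.
\end{enumerate}
\end{cor}

Thus for any curve and any branch points, the Booher--Cais bound is
attained for all but finitely many $(d_1,\dots,d_B)$, and
\eqref{eq:criterion} identifies the exceptions. They depend on the
position of the points, as Example~\ref{ex:genus4} shows. When
$\delta_{q-r}>0$ we obtain only bounds for $a_{\min}$, and the formula
$L+\delta_r$ can fail (Remark~\ref{rem:fail}).

\subsection{Strategy}
Like \cite{BC20} and \cite{CU26}, we filter the differentials on $Y$ by
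their degree in $y$, or by the action of $\sigma-1$. In
Section~\ref{s:lattices} we describe the graded pieces of the kernel of
$\CC$ by lattices $W_j$ in the spaces $K/K^p$ at the branch points. The
residue pairing, an adelic form of Raynaud's pairing on locally exact
differentials \cite{Ray}, makes $W_j$ dual to $W_{j^*}$. Changing the
cover without changing its types moves the lattices by changes of local
coordinate. The two theorems are thereby reduced to
Theorems~\ref{thm:ref1} and~\ref{thm:ref2}, which say that a suitable
coordinate puts the lattices in general position with respect to the
global functions. These are proved in Sections~\ref{s:ref1}
and~\ref{s:ref2}. As in \cite{CU26}, the last step is the non-vanishing
of a determinant. Here it follows by expanding along a variable that
occurs in only one entry. No patching is needed.

\section{Lattices and refined statements}\label{s:lattices}
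Let $S$ be a non-empty finite set of points of a curve $X$, let
$R=\OO(X\setminus S)$, and let $K_P$ be the completion of $k(X)$ at $P$.
Consider the $k$-vector spaces
\[V_P=K_P/K_P^p,\qquad V=\bigoplus_{P\in S}V_P,\qquad A=R/R^p.\]
The map $g\mapsto\dd g$ is injective on each of them, so $A$ embeds
diagonally in $V$. If $s$ is a uniformizer at $P$, an element of $V_P$
is a Laurent series in $s$ with exponents prime to $p$.

\begin{defn}
The \emph{order} of a non-zero $g\in V_P$ is its least exponent, namely
$\ord_P(\dd g)+1$. Let $F_n\subset V_P$ consist of $0$ and the elements
of order $>n$. For $\bn\in\Z^S$, put
$F_\bn=\bigoplus_PF_{n_P}\subset V$. A \emph{lattice} in $V_P$ is a
$k$-subspace $W_P$ with $F_N\subseteq W_P\subseteq F_{-N}$ for some $N$.
Its \emph{orders} are the orders of its non-zero elements, and its
\emph{gaps} are the remaining integers prime to $p$. A lattice in $V$ is
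a direct sum $W=\bigoplus_PW_P$ of lattices, and we put
\[h^0(W)=\dim(A\cap W),\quad h^1(W)=\dim V/(A+W),\quad
 \chi(W)=h^0(W)-h^1(W).\]
\end{defn}

Define a pairing on $V$ by
$\langle g,g'\rangle=\sum_P\Res_P(g\,\dd g')$. We have
$\langle s^{-m},s^m\rangle=m$, and all other pairs of monomials are
orthogonal. Hence $F_n^\perp=F_{-n-1}$, and in particular
$F_0^\perp=F_0$. Also, every linear functional on $V$ that kills a
lattice is given by pairing with a unique element of $V$.

\begin{lemma}\label{lem:basic}
Let $W$ be a lattice in $V$.
\begin{enumerate}
\item An integer $m$ is a gap of $W_P$ if and only if $-m$ is an order
of $W_P^\perp$.
\item We have $A^\perp=A$, and $h^0(F_\bn)=a_X(\sum n_PP)$ if all
$n_P\ge0$.
\item The numbers $h^i(W)$ are finite, and $h^1(W)=h^0(W^\perp)$.
\item $\chi(W)$ is the total number of negative orders of the $W_P$
minus their total number of positive gaps.
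\end{enumerate}
\end{lemma}

\begin{proof}
(1) Elements of orders $m$ and $-m$ pair non-trivially, which gives the
``if'' direction. For large $N$, the images of $W_P$ and $W_P^\perp$ in
$F_{-N-1}/F_N$ have complementary dimensions, so the converse follows by
counting.

(2) Since $X\setminus S$ is affine, $\dd$ identifies $A$ with the space
of differentials that are regular there and killed by $\CC$. This gives
the second assertion. The residue theorem gives $A\subseteq A^\perp$. If
$v\in A^\perp$, then for large $N$ the local differentials $\dd v_P$
define a functional on
\[\Bigl(\bigoplus_PK_P\Bigr)\Big/
 \Bigl(R+\bigoplus_P\mathfrak m_P^N\Bigr)=H^1(X,\OO_X(-NS)).\]
By Serre duality they are the expansions of one differential, regular
outside $S$. It is killed by $\CC$ because its expansions are, so
$v\in A$.

(3) For large $N$, the space $A\cap W$ embeds in
$H^0(X,\Omega^1_X(NS))$, and $V/(A+W)$ is a quotient of
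$H^1(X,\OO_X(-NS))$. The dual of $V/(A+W)$ is
$A^\perp\cap W^\perp=A\cap W^\perp$.

(4) Both quantities vanish for $W=F_{\mathbf 0}$, by (3), and both
increase by one when a lattice is enlarged by one dimension.
\end{proof}

Now let $\pi:Y\to X$ be a Galois cover of degree $q$, \'etale outside
$S$. Write $R'$, $V_Y$, $A_Y$ and $W_Y$ for the objects $R$, $V$, $A$
and $F_{\mathbf0}$ attached to $Y$ and $\pi^{-1}(S)$. Thus
$a_Y=\dim(A_Y\cap W_Y)$.

\begin{defn}
Elements $\beta_0,\dots,\beta_{q-1}$ of $(R')^p$ form an \emph{adapted
basis} if they are a basis both of $R'$ over $R$ and of $(R')^p$ over
$R^p$, and if $\Tr(\beta_i\beta_j)$ is $0$ for $i+j<q-1$ and $\pm1$ for
$i+j=q-1$.
\end{defn}

An adapted basis gives decompositions $V_Y=\bigoplus_jV\beta_j$ and
$A_Y=\bigoplus_jA\beta_j$. Put $V_{\le j}=\bigoplus_{i\le j}V\beta_i$,
and let $W_j\subset V$ be the set of coefficients of $\beta_j$ in
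elements of $W_Y\cap V_{\le j}$. It is a lattice, since $W_Y$ is a
direct sum over $P\in S$ and lies between $\bigoplus_jF_\bn\beta_j$ and
$\bigoplus_jF_{-\bn}\beta_j$ for large $\bn$.

\begin{prop}\label{prop:filtration}
For any adapted basis and any $0\le j<q$:
\begin{enumerate}
\item $W_j^\perp=W_{j^*}$.
\item $\displaystyle h^0(W_j)+\sum_{i<j}\chi(W_i)\le a_Y\le
 \sum_{i=0}^{q-1}h^0(W_i)$.
\item Suppose that $\{0,\dots,q-1\}$ is partitioned into intervals $I$,
and that $W_Y$ is the sum of its intersections with the spaces
$\bigoplus_{i\in I}V\beta_i$. Then for any choice of $j_I\in I$,
\[a_Y\ge\sum_I\ \sum_{i\in I,\ i\le j_I}\chi(W_i).\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $\dd\beta_j=0$ and residues are compatible with traces, we
have
\[\langle g\beta_i,g'\beta_j\rangle=
 \langle\Tr(\beta_i\beta_j)g,g'\rangle.\]
It follows that $V_{\le j}^\perp=V_{\le j^*-1}$ and, since $W_Y$ is
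isotropic, that $W_{j^*}\subseteq W_j^\perp$. Conversely, let
$g\in W_j^\perp$. Then pairing with $g\beta_{j^*}$ kills
$W_Y\cap V_{\le j}$, so some functional on $V_Y$ agrees with it on
$V_{\le j}$ and kills $W_Y$. This functional is given by an element
$w\in W_Y^\perp=W_Y$ with $w-g\beta_{j^*}\in V_{\le j^*-1}$. Thus
$g\in W_{j^*}$.

(2) The two-term complex $A_Y\oplus W_Y\to V_Y$ has kernel of dimension
$a_Y$. The $V_{\le i}$ filter it, with graded pieces
$A\oplus W_i\to V$, and the upper bound follows. The $j$-th subcomplex
has Euler characteristic $\sum_{i\le j}\chi(W_i)$, and its cokernel
surjects onto $V/(A+W_j)$. So its kernel has dimension at least
$h^1(W_j)+\sum_{i\le j}\chi(W_i)$, which is the lower bound.

(3) The complex is now a direct sum over $I$. Apply the last argument to
each summand.
\end{proof}

We next identify the lattices $W_j$ for the two kinds of covers in the
introduction.

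\begin{prop}\label{prop:line}
Let $Y\to\PP^1$ be given by $y^q-y=f(x)$, with $f$ of degree $d$ prime
to $p$. Let $S=\{\infty\}$, and let $s$ be a uniformizer at $\infty$
with $s^{-d}=f$. For $j=pi+n$ with $0\le n<p$, put $\beta_j=y^{pi+qn}$.
\begin{enumerate}
\item The $\beta_j$ are an adapted basis, and the hypothesis of
Proposition~\ref{prop:filtration}(3) holds for the intervals
$\{pi,\dots,pi+p-1\}$.
\item $W_j$ consists of the series in $s$ whose negative exponents lie
in $-C_{j^*}$ and whose positive exponents lie outside $C_j$, where
$C_j$ is as in \eqref{eq:C}.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The $\beta_j$ are the $p$-th powers of $1,y,\dots,y^{q-1}$ in some
order, and $\beta_j=y^{pi}(y+f)^n$ is monic of degree $j$ in $y$. The
trace of $y^e$ is $0$ for $e<q-1$ and $-1$ for $e=q-1$. So the basis is
adapted. At the point of $Y$ over $\infty$, the valuations of $s$ and
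$y$ are $q$ and $-d$. Hence, for differentials $\omega_e$ of $K_\infty$,
the non-zero terms of $\sum_{e<q}y^e\omega_e$ have distinct valuations
modulo $q$, and the sum is regular only if each term is. The terms of
$\dd(\sum g_j\beta_j)=\sum\beta_j\,\dd g_j$ coming from one interval
involve only the $y^e$ with $e$ in that interval. This proves the second
claim.

(2) Since $\dd y=-\dd f$, the valuation of $\dd s/s$ on $Y$ is
$(q-1)d-1$. Thus the differential
\[s^my^j\frac{\dd s}{s}=\sum_{\lambda=0}^n(-1)^\lambda\binom n\lambda
 \beta_{j-\lambda}\,s^{m-\lambda d}\,\frac{\dd s}{s}\]
is regular over $\infty$ when $m>-j^*d/q$. If also
$m\not\equiv0,d,\dots,nd\pmod p$, we can integrate it term by term, and
we find that $s^m\in W_j$. As $j^*\equiv p-1-n\pmod p$, the negative $m$
obtained in this way are the elements of $-C_{j^*}$. Next, if
$g\in K_\infty$ has valuation at least $jd/q$, then $gy^j$ is integral,
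so $g\in W_j$. Together these show that $W_j$ contains the lattice
$W'_j$ described in the statement. Finally,
$W_j=W_{j^*}^\perp\subseteq(W'_{j^*})^\perp=W'_j$.
\end{proof}

\begin{prop}\label{prop:cyclic}
Let $Y\to X$ be cyclic of degree $q$, with group $\langle\sigma\rangle$
and type $E_P$ at $P\in S$. Put $t=\sigma-1$.
\begin{enumerate}
\item There is an adapted basis for which $W_j=V\cap t^jW_Y$. In
particular $W_0\supseteq\dots\supseteq W_{q-1}$, and the component
$W_{j,P}$ depends only on the Galois algebra $E_P/K_P$.
\item The set of positive gaps of $W_{j,P}$ is $C_j(E_P)$, and its set
of negative orders is $-C_{j^*}(E_P)$.
\item If $q=p$, there is only one type with invariant $d$, and its sets
$C_j(E)$ are given by \eqref{eq:C}.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $R'/R$ is \'etale, there is $\theta\in R'$ of trace $1$. Each
closed fiber of $R'$ is free of rank one over the local ring $k[G]$, and
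any element of non-zero trace generates it. Hence both $\theta$ and
$\theta^p$ generate $R'$ freely over $R[G]$, and the elements
$\beta_j=t^{j^*}\theta^p$ are a basis of $R'$ over $R$ and of $(R')^p$
over $R^p$. We have $\beta_0=\Tr\theta^p=1$ and $t\beta_j=\beta_{j-1}$.
The adjoint of $t$ for the trace form is $-\sigma^{-1}t$, so
\[\Tr(\beta_i\beta_j)=
 \Tr\bigl(\theta^p\cdot(-\sigma^{-1}t)^{i^*}\beta_j\bigr).\]
This is $0$ if $i^*>j$ and $(-1)^j$ if $i^*=j$, so the basis is adapted.
Finally, $t^j(\sum g_i\beta_i)$ lies in $V$ exactly when $g_i=0$ for all
$i>j$, and it is then equal to $g_j$.

(2) The $G$-invariants of $V_Y$ are $V$, so an element lies in $V$ if
and only if its differential comes from the base. The statement about
negative orders is therefore the definition of $C_{j^*}(E_P)$. The other
statement follows from Lemma~\ref{lem:basic}(1) and
Proposition~\ref{prop:filtration}(1).

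(3) Such an algebra is given by $y^p-y=f$ and $\sigma y=y+1$, where $f$
has valuation $-d$, and then $f=s^{-d}$ for some uniformizer $s$. So the
type is that of $y^p-y=x^d$ at $\infty$. The basis $\beta_j=y^{pj}$ of
Proposition~\ref{prop:line} satisfies $t^j\beta_j=j!$, so it gives the
same lattices as in (1).
\end{proof}

\begin{lemma}\label{lem:L}
If $p$ is odd, then $L_p(d)=L(d)$.
\end{lemma}

\begin{proof}
Write each $0<m<d$ as $\lambda d-pi$ with $1\le\lambda\le p$, so that
$(\lambda-1)d/p<i<\lambda d/p$. For $0<\ell<p$, each of the conditions
$\lambda\le\ell$ and $m<\ell d/p$ holds for exactly
$\lfloor\ell d/p\rfloor$ values of $m$. Both hold precisely on $C_\ell$,
and $m\mapsto d-m$ carries $C_{p-\ell}$ onto the set where both fail.
Hence
\[|C_{p-\ell}|-|C_\ell|=d-1-2\left\lfloor\frac{\ell d}p\right\rfloor
 =\left\lfloor\frac{(p-\ell)d}p\right\rfloor
 -\left\lfloor\frac{\ell d}p\right\rfloor.\]
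Counting the values of $i$ for each $\lambda$ gives
\[|C_r|=\sum_{\lambda=1}^r\left(
 \left\lfloor\frac{\lambda d}p\right\rfloor
 -\left\lfloor\frac{(p\lambda-r)d}{p^2}\right\rfloor\right).\]
Since $\emptyset=C_0\subseteq C_1\subseteq\cdots$, we have
$L_p(d)=|C_r|+\sum_{\ell=1}^r(|C_{p-\ell}|-|C_\ell|)$. The terms
$\lfloor\ell d/p\rfloor$ cancel, and the substitution $\lambda=r+1-\ell$
turns what remains into $L(d)$.
\end{proof}

The next lemma is well known (see \cite{Har}). We recall the proof.

\begin{lemma}\label{lem:exist}
Let $G$ be cyclic of order $q$. Given $G$-Galois algebras over the $K_P$
for $P\in S$, at least one of them a field, there is a $G$-cover of $X$,
\'etale outside $S$, with these completions.
\end{lemma}

\begin{proof}
Let $\mathbb K=\prod_PK_P$ and let $\wp$ be Frobenius minus the
identity. Then $\wp$ is surjective on each complete local ring $\OO_P$
and on $\mathbb K/(R+\prod_P\OO_P)=H^1(X,\OO_X)$, so
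$\mathbb K=R+\wp\mathbb K$. By induction on the length $n$, the rings of
Witt vectors satisfy
$\mathbb W_n(\mathbb K)=\mathbb W_n(R)+\wp\mathbb W_n(\mathbb K)$.
Artin--Schreier--Witt theory now gives the cover. It is connected
because it is totally ramified at some point.
\end{proof}

We can now state the refinement of Theorem~\ref{thm:line}.

\begin{thm}\label{thm:ref1}
There is a Zariski open set $U$ of polynomials of degree $d$, containing
an element of $\F_p[x]$, such that for all $f\in U$ and all $q$, the
lattices of Proposition~\ref{prop:line} satisfy
\begin{equation}\label{eq:natural}
h^0(W_j)=\max\bigl(0,\chi(W_j)\bigr)\qquad(0\le j<q).
\end{equation}
If $q=p$ is odd, then \eqref{eq:natural} also holds for some $f$ of the
form in Theorem~\ref{thm:line}(3).
\end{thm}

\begin{proof}[Proof that Theorem~\ref{thm:ref1} implies
Theorem~\ref{thm:line}]
For every $f$, Proposition~\ref{prop:line} and Lemma~\ref{lem:basic}(4)
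give $\chi(W_j)=|C_{j^*}|-|C_j|$, so
$L_q(d)=\sum_j\max(0,\chi(W_j))$. As $j$ runs through an interval
$I=\{pi,\dots,pi+p-1\}$, the set $C_j$ starts out empty and grows, while
$C_{j^*}$ shrinks. So $\chi(W_j)$ starts out non-negative and does not
increase. Let $j_I$ be the last $j\in I$ with $\chi(W_j)\ge0$. Then
Proposition~\ref{prop:filtration}(3) gives $a_Y\ge L_q(d)$. If
\eqref{eq:natural} holds, Proposition~\ref{prop:filtration}(2) gives the
opposite inequality.
\end{proof}

To refine Theorem~\ref{thm:main}, let $\Gamma$ be the product over
$P\in S$ of the groups of continuous $k$-automorphisms of $K_P$. It acts
on $V$ and preserves orders. Fix a uniformizer $s_P$ at each $P$, and
consider the $\phi\in\Gamma$ given by
\begin{equation}\label{eq:phi}
\phi_P(s_P)=s_P\,(1+c_{P,1}s_P+c_{P,2}s_P^2+\cdots).
\end{equation}
We say that a property holds for \emph{generic} $\phi$ if it holds
wherever some non-zero polynomial in the $c_{P,i}$ does not vanish. For
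a lattice $W$, let $\nu_P(n)$ be the number of gaps of $W_P$ greater
than $n$.

\begin{thm}\label{thm:ref2}
Let $W\subset V$ be a lattice with $W\subseteq W^\perp$. Then
\[h^0(\phi^{-1}W)\ge\max_{\bn\ge0}
 \left(a_X\Bigl(\sum_Pn_PP\Bigr)-\sum_P\nu_P(n_P)\right)\]
for all $\phi\in\Gamma$, with equality for generic $\phi$.
\end{thm}

\begin{proof}[Proof that Theorem~\ref{thm:ref2} implies
Theorem~\ref{thm:main}]
Let $S=\{P_1,\dots,P_B\}$, and let $Y$ be any cover with the given
types. By Proposition~\ref{prop:cyclic}(2) and
Lemma~\ref{lem:basic}(4), we have $\sum_{j<r}\chi(W_j)=L$. By duality,
$h^0(W_j)=\chi(W_j)+h^0(W_{j^*})$. Using this for $j<r$ in
Proposition~\ref{prop:filtration}(2), we get
\begin{equation}\label{eq:sandwich}
L+h^0(W_r)\le a_Y\le
 L+\sum_{j\ge r}h^0(W_j)+\sum_{j\ge q-r}h^0(W_j).
\end{equation}
For $j\ge r$ we have $W_j\subseteq W_{j^*}=W_j^\perp$, and the maximum
in Theorem~\ref{thm:ref2} for $W_j$ is $\delta_j$. In particular
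$a_Y\ge L+\delta_r$.

Now choose $\phi$ with $h^0(\phi^{-1}W_j)=\delta_j$ for all $j\ge r$.
Give the completion of $Y$ over each $P\in S$ a new $K_P$-algebra
structure by composing with $\phi_P$. By Lemma~\ref{lem:exist}, these
algebras are the completions of a cover $Y'$. It has the same types as
$Y$, and by Proposition~\ref{prop:cyclic}(1) its lattices are the
$\phi^{-1}W_j$. Then \eqref{eq:sandwich} for $Y'$ gives the upper bound
for $a_{\min}$.

If $\delta_{q-r}=0$, the two bounds for $a_{\min}$ agree. Condition
\eqref{eq:criterion} says that $\delta_r=0$, and this implies
$\delta_{q-r}=0$. The remaining assertions follow.
\end{proof}

\begin{proof}[Proof that Theorem~\ref{thm:main} implies
Corollary~\ref{cor:main}]
Write $D=\sum n_bP_b$. In case (1), $a_X(D)$ is always zero.

(2) We may assume that $\deg D\le2g_X-2$, since otherwise $a_X(D)=0$.
Clifford's theorem then gives $a_X(D)\le g_X-\frac12\deg D$. The set
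$C_r(E_b)$ contains $r$ of any $p$ consecutive integers in
$(0,rd_b/p)$. As $1/3\le r/p<1/2$, for $d_b>3p$ the number of its
elements greater than $n_b$ is at least
\[r\left(\frac{rd_b}{p^2}-\frac{n_b}{p}-1\right)
 \ge\frac{d_b-3p}{9}-\frac{n_b}2.\]
For the other $b$ it is trivially at least $-n_b/2$. Summing over $b$
gives \eqref{eq:criterion}.

(3) Since $p>2g_X-2$, the vanishing orders at a point of any subspace of
$H^0(X,\Omega^1_X)$ are distinct modulo $p$. So its Wronskian is
non-zero, and its vanishing orders at a general point are
$0,1,2,\dots$. Choosing the $P_b$ one at a time, we get
$a_X(D)=\max(0,a_X-\deg D)$ for all $D$. The right side of
\eqref{eq:criterion} is at least $\sum_b|C_r(E_b)|-\deg D$, so
\eqref{eq:criterion} holds for all $D$ if it holds for $D=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ref1}}\label{s:ref1}
Multiplying $f$ by a non-zero constant rescales $s$ and does not change
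the lattices $W_j$. So it is enough to treat
\[f=x^d+u_1x^{d-1}+\dots+u_d,\qquad
 s^{-1}=x\,(1+u_1x^{-1}+\dots+u_dx^{-d})^{1/d}.\]

\begin{defn}
For $m>0$, let $\Phi_m\in k[x]$ be the polynomial part of $s^{-m}$, and
define $\gamma_{m,m'}$ by
\[\Phi_m=s^{-m}+\sum_{m'>0}\gamma_{m,m'}s^{m'}.\]
\end{defn}

These are the Faber polynomials and, up to normalization, the Grunsky
coefficients of classical function theory. The $\Phi_m$ with $p\nmid m$
are a basis of $A=k[x]/k[x^p]$. By Proposition~\ref{prop:line}(2),
\begin{equation}\label{eq:rank}
h^0(W_j)=|C_{j^*}|-\operatorname{rank}
 \bigl(\gamma_{m,m'}\bigr)_{m\in C_{j^*},\,m'\in C_j}.
\end{equation}
So \eqref{eq:natural} says that these matrices have maximal rank.

\begin{lemma}\label{lem:grunsky}
If $N=m+m'\le d$, then
$\gamma_{m,m'}\in-\frac md\,u_N+\F_p[u_1,\dots,u_{N-1}]$.
\end{lemma}

\begin{proof}
Since $p\nmid d$, the coefficient $\gamma_{m,m'}$ is a universal
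polynomial over $\F_p$ in the $u_i$. Rescaling $x$ shows that it is
homogeneous of weight $N$ when $u_i$ has weight $i$. To find the
coefficient of $u_N$, set the other $u_i$ equal to zero. Then
$s^{-m}=x^m+\frac md\,u_Nx^{-m'}+\cdots$, so
$\Phi_m=x^m=s^{-m}-\frac md\,u_Ns^{m'}+\cdots$.
\end{proof}

Let $\Lambda_n$ be the set of positive integers congruent modulo $p$ to
one of $d,2d,\dots,nd$. Fix $n$ with $1\le n\le p-2$. List
$\Lambda_{p-1-n}$ as $m_1<m_2<\cdots$ and $\Lambda_n$ as
$m'_1<m'_2<\cdots$. Put $\Delta_{n,0}=1$, and for $e\ge1$ put
\[\Delta_{n,e}=\det\bigl(\gamma_{m_i,m'_{i'}}\bigr)_{1\le i,i'\le e},
 \qquad N_{n,e}=m_e+m'_e.\]
Suppose that $N=N_{n,e}<d$. By Lemma~\ref{lem:grunsky}, this matrix
involves only $u_1,\dots,u_N$, and $u_N$ occurs only in its lower right
entry. Therefore
\begin{equation}\label{eq:recursion}
\Delta_{n,e}\in-\frac{m_e}{d}\,\Delta_{n,e-1}\,u_N
 +\F_p[u_1,\dots,u_{N-1}].
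\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ref1}]
Let $U$ be the set of polynomials whose monic multiple satisfies
$\Delta_{n,e}\ne0$ for all $n$ and $e$ with $N_{n,e}<d$. It is open and
does not depend on $q$.

Let $f\in U$, and consider the matrix in \eqref{eq:rank}. With
$n=\bar j$, the sets $C_{j^*}$ and $C_j$ are initial segments of
$\Lambda_{p-1-n}$ and $\Lambda_n$. Let $e$ be the smaller of their
sizes. If $e=0$ there is nothing to prove. Otherwise $1\le n\le p-2$,
and $\Delta_{n,e}$ is a maximal minor of the matrix. It is non-zero
because $N_{n,e}<(j^*+j)d/q<d$. So \eqref{eq:natural} holds.

To find a point of $U$ over $\F_p$, choose $u_1,u_2,\dots$ in turn, so
that after $u_N$ is chosen, all $\Delta_{n,e}$ with $N_{n,e}\le N$ are
non-zero. For each $n$ there is at most one $e$ with $N_{n,e}=N$. For
that $e$, the value of $\Delta_{n,e-1}$ is already non-zero, so by
\eqref{eq:recursion} exactly one value of $u_N$ makes $\Delta_{n,e}$
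vanish. In all, at most $p-2$ values are excluded, and we can choose
$u_N\in\F_p$. We do this for all $N<d$ and take $u_d=0$.

Finally, let $q=p$ be odd. The $W_j$ are then nested. If $h^0(W_r)=0$,
it follows that $h^0(W_j)=0$ for $j\ge r$ and, by duality, that
$h^1(W_j)=0$ for $j\le r$. So \eqref{eq:natural} holds as soon as
$\Delta_{r,|C_r|}\ne0$. We run the same procedure for $n=r$ and
$e\le|C_r|$ only. Now $m_e=m'_e$, so the only constrained coefficients
are the $u_{2m}$ with $m\in C_r$, and each must avoid a single value. We
may take these in $\{0,1\}$ and all the others equal to zero.
\end{proof}

\begin{example}
For $q=p$ odd, \eqref{eq:sandwich} and \eqref{eq:rank} show that the
$a$-number is $L(d)$ \emph{if and only if}
$\det(\gamma_{m,m'})_{m,m'\in C_r}\ne0$. Take $p=5$ and $d=11$, so that
$C_2=\{1,2\}$ and $L(d)=10$, and translate $x$ to make $u_1=0$. The
matrix is
\[-\begin{pmatrix}u_2&u_3\\2u_3&u_2^2+2u_4\end{pmatrix}.\]
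It is invertible for exactly four fifths of the polynomials over $\F_5$.
In the random sample of \cite[Table~2]{AM22}, the $a$-number was $10$
for $8021$ of $10000$ covers.
\end{example}

\section{Proof of Theorem~\ref{thm:ref2}}\label{s:ref2}
We begin with the determinant that we will need.

\begin{lemma}\label{lem:det}
Let $\mu_1<\dots<\mu_e$ and $m_1<\dots<m_e$ be integers with
$\mu_i\le m_i$ for all $i$. Let $M$ be an $e\times e$ matrix over
$k[c_1,c_2,\dots]$. Suppose that, with $N=m_j-\mu_i$, the entry $M_{ij}$
is zero if $N<0$, lies in $k^\times$ if $N=0$, and lies in
$k^\times c_N+k[c_1,\dots,c_{N-1}]$ if $N>0$. Then $\det M\ne0$.
\end{lemma}

\begin{proof}
We use induction on $e$, the case $e\le1$ being clear. If
$\mu_{i+1}>m_i$ for some $i<e$, then $M$ is block triangular, and its
two diagonal blocks satisfy the hypotheses. Otherwise $\mu_{i+1}\le m_i$
for all $i<e$, so the matrix $M'$ obtained by deleting the first row and
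the last column satisfies the hypotheses. The variable $c_{m_e-\mu_1}$
occurs only in the entry $M_{1e}$. Its coefficient in $\det M$ is
therefore a non-zero multiple of $\det M'$.
\end{proof}

\begin{prop}\label{prop:transverse}
Let $W$ be any lattice in $V$, and let $H$ be a finite-dimensional
vector space with linear maps $\rho_P:H\to V_P$ for $P\in S$. Put
\begin{align*}
H(\phi)&=\{v\in H\mid\phi_P\rho_Pv\in W_P\text{ for all }P\},\\
H_\bn&=\{v\in H\mid\rho_Pv\in F_{n_P}\text{ for all }P\}.
\end{align*}
Then for all $\phi\in\Gamma$,
\[\dim H(\phi)\ge\max_{\bn\in\Z^S}
 \Bigl(\dim H_\bn-\sum_P\nu_P(n_P)\Bigr),\]
with equality for generic $\phi$.
\end{prop}

\begin{proof}
The inequality holds because $\phi_P$ preserves $F_n$, and $W_P\cap F_n$
has codimension $\nu_P(n)$ in $F_n$. For $\phi$ as in \eqref{eq:phi},
the space $H(\phi)$ is the kernel of a finite matrix whose entries are
polynomials in the $c_{P,i}$. It is thus enough to find one such $\phi$
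giving equality.

Suppose first that $S$ is a single point, which we drop from the
notation. The kernel of $\rho$ contributes equally to both sides, so we
may assume that $H\subset V$. Choose a basis $g_1,\dots,g_h$ of $H$ with
orders $\mu_1<\dots<\mu_h$. Let $\delta$ be the maximum in the
statement, so that $0\le\delta\le h$, and put $e=h-\delta$. The set of
gaps of $W$ is infinite and bounded above. Let $m_1<\dots<m_e$ be its
$e$ largest elements. Taking $n=\mu_i-1$ with $i\le e$, we find
\[\nu(\mu_i-1)\ge(h-i+1)-\delta=e-i+1,\]
which says that $\mu_i\le m_i$.

By Lemma~\ref{lem:basic}(1), there are $w_j\in W^\perp$ of order $-m_j$.
Put $M_{ij}=\langle w_j,\phi g_i\rangle$ for $i,j\le e$. This is a
$k$-linear combination of the coefficients of $s^m$ in $\phi g_i$ for
$m\le m_j$, in which the coefficient of $s^{m_j}$ occurs with a non-zero
factor. Now
\[\phi(s^\mu)=s^\mu(1+c_1s+c_2s^2+\cdots)^\mu,\]
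and for $N>0$ the coefficient of $s^{\mu+N}$ here lies in
$\mu c_N+k[c_1,\dots,c_{N-1}]$. Since $p\nmid\mu_i$, the matrix $M$
satisfies the hypotheses of Lemma~\ref{lem:det}. So for some $\phi$ the
$e$ functionals $v\mapsto\langle w_j,\phi v\rangle$ are linearly
independent on $H$. They vanish on $H(\phi)$, and hence
$\dim H(\phi)\le h-e=\delta$.

In general we use induction on $|S|$. Fix $P\in S$. There are only
finitely many distinct subspaces $\rho_P^{-1}(F_n)$ of $H$, so we can
choose $(\phi_Q)_{Q\ne P}$ giving equality in the proposition for all of
them, with respect to $S\setminus\{P\}$. Let $H'\subseteq H$ be the
subspace cut out by the conditions $\phi_Q\rho_Qv\in W_Q$ for $Q\ne P$.
By the one-point case, there is a $\phi_P$ such that
\[\dim H(\phi)=\max_n
 \Bigl(\dim\bigl(H'\cap\rho_P^{-1}(F_n)\bigr)-\nu_P(n)\Bigr).\]
Substituting the value of $\dim(H'\cap\rho_P^{-1}(F_n))$ given by the
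choice of the $\phi_Q$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ref2}]
Choose $N\ge0$ with $W_P\subseteq F_{-N}$ for all $P$, and apply
Proposition~\ref{prop:transverse} to $H=A\cap\bigoplus_PF_{-N}$. Then
$H(\phi)=A\cap\phi^{-1}W$, and $\dim H_\bn=a_X(\sum n_PP)$ for
$\bn\ge0$. It remains to show that the maximum over $\Z^S$ is attained
at some $\bn\ge0$.

Given $\bn\in\Z^S$, let $T$ be the set of $P$ with $n_P<0$. Put
$n'_P=-n_P-1$ for $P\in T$ and $n'_P=n_P$ otherwise, so that $\bn'\ge0$.
For $P\in T$, the integers prime to $p$ in $(n_P,n'_P]$ come in pairs
$\pm m$. Let $e$ be the total number of these pairs. Since $W$ is
isotropic, each pair contains a gap of $W_P$. Thus
\[\sum_P\nu_P(n_P)\ge\sum_P\nu_P(n'_P)+e.\]
On the other hand, $H_\bn/H_{\bn'}$ embeds in
$\bigoplus_{P\in T}F_{n_P}/F_{n'_P}$, which has dimension $2e$ and
inherits a non-degenerate pairing. The image is isotropic, because $A$
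is isotropic and the points outside $T$ contribute nothing to the
pairing on $H_\bn$. Hence $\dim H_\bn\le\dim H_{\bn'}+e$. So replacing
$\bn$ by $\bn'$ does not decrease the quantity being maximized.
\end{proof}

\begin{example}\label{ex:genus4}
Let $q=p=3$, let $X$ be the curve $v^2=x^{10}+1$, and take one branch
point $P$. The kernel of $\CC$ is spanned by $\dd x/v$ and
$x^3\,\dd x/v$. Its vanishing orders are $0,6$ at the ten Weierstrass
points and $0,3$ at every other point. For both $d=13$ and $d=14$ we
have $C_2=\{1,2,4,5,7,8\}$, so $L=6$ and $\delta_2=0$.

If $d=14$, then $C_1=\{2\}$ and $\delta_1=1$, so $a_{\min}=7$. This is
the example of \cite[Rem.~1.5(4)]{AM22}, where the value $6$ was ruled
out over $\F_3$ by computer and left open over larger fields. If $d=13$,
then $C_1=\{1,4\}$. In this case $a_{\min}=7$ when $P$ is a Weierstrass
point, and $a_{\min}=6$ otherwise.
\end{example}

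\begin{rem}\label{rem:fail}
The hypothesis $\delta_{q-r}=0$ cannot be dropped from the last
assertion of Theorem~\ref{thm:main}. Let $q=p=3$, let $X$ be the
supersingular curve $v^2=x^3-x$, and take the single branch point
$\infty$ with $d=1$. Then $L+\delta_r=1$. Since $\dd v$ is regular, the
polar part of $v$ is a non-zero multiple of $s^{-3}$. So the covers
$y^3-y=\alpha v$ with $\alpha\in k^\times$ realize every local extension
with invariant $1$. They are all of the covers in question, because $X$
has no \'etale $\Z/3\Z$-cover. Each has equation
$x^3-x=\alpha^{-2}(y^3-y)^2$, so it is a cover of the $y$-line with
invariant $4$. Its $a$-number is therefore at least $L(4)=2$.
\end{rem}

\begin{rem}
For cyclic groups of order $q>p$, the sets $C_j(E)$ and the number
$L(E)$ are defined in terms of the local extension itself. We do not
give a formula for them in terms of its ramification breaks.
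\end{rem}

\begin{thebibliography}{BCKU24}

\bibitem[AM+22]{AM22}
F.~Abney-McPeek, H.~Berg, J.~Booher, S.~M. Choi, V.~Fukala, M.~Marinov,
T.~M\"uller, P.~Narkiewicz, R.~Pries, N.~Xu, and A.~Yuan,
\emph{Realizing Artin--Schreier covers with minimal $a$-numbers in
positive characteristic}, Involve \textbf{15} (2022); arXiv:2003.09028.

\bibitem[BC20]{BC20}
J.~Booher and B.~Cais, \emph{$a$-numbers of curves in Artin--Schreier
covers}, Algebra Number Theory \textbf{14} (2020); arXiv:1807.10313.

\bibitem[BCKU24]{BCKU}
J.~Booher, B.~Cais, J.~Kramer-Miller, and J.~Upton, \emph{Iwasawa theory
of Frobenius-torsion class group schemes}, arXiv:2407.13966.

\bibitem[CU26]{CU26}
B.~Cais and D.~Ulmer, \emph{Minimal $a$-numbers of Artin--Schreier
covers of ordinary curves}, arXiv:2604.20091.

\bibitem[DG23]{DG}
H.~Dang and S.~R. Groen, \emph{$a$-numbers of cyclic degree $p^2$ covers
of the projective line}, arXiv:2309.12153.

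\bibitem[Har80]{Har}
D.~Harbater, \emph{Moduli of $p$-covers of curves}, Comm. Algebra
\textbf{8} (1980), 1095--1122.

\bibitem[Ray82]{Ray}
M.~Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe},
Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\bibitem[Sha26]{Sha}
M.~Shafighi, \emph{The $a$-number of the Serre-type maximal curves of
Abd\'on--Bezerra--Quoos}, arXiv:2610.15266.

\bibitem[Shi24]{Shi}
I.~Y. Shi, \emph{An infinite family of Artin--Schreier curves with
minimal $a$-number}, arXiv:2411.11201.

\end{thebibliography}

\end{document}
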